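\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\LL{\mathcal{L}}

\title{A short proof of exact solvability for non-coercive Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pasinato and Sirakov proved a priori bounds and an exact multiplicity theorem of Ambrosetti--Prodi type for convex fully nonlinear operators with one negative and one positive principal half-eigenvalue. We give a short proof of their results, without degree theory. A Harnack inequality for differences of solutions, in which no sign is assumed, places all solutions on one strictly increasing curve, and the count reduces to the shape of a function of one real variable. The proof also shows that the upper branch increases pointwise, that the solvability threshold is Lipschitz continuous, and that the product of the inverse half-eigenvalues in the a priori bound can be replaced by their sum.
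\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded $C^{1,1}$-domain and $n<p<\infty$. We want to count the solutions of
\begin{equation}\label{dir}
F[u]:=F(D^2u,Du,u,x)=g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
for $g\in L^p(\Omega)$ and a convex, uniformly elliptic $F$. The model is the Hamilton--Jacobi--Bellman operator
\begin{equation}\label{hjb}
F[u]=\sup_{\alpha\in\mathcal A}\big\{\mathrm{tr}(A^\alpha(x)D^2u)+b^\alpha(x)\cdot Du+c^\alpha(x)u\big\},
\end{equation}
which describes the optimal cost of a controlled diffusion stopped on leaving $\Omega$ \cite{FS}.

When $F$ is nonincreasing in $u$, problem \eqref{dir} is uniquely solvable \cite{CCKS,DKL}. For \eqref{hjb} this remains true as long as the principal half-eigenvalues
\[
\lambda_1^\pm(F,\Omega)=\sup\{\nu\in\R:\ \exists\,\psi\in W^{2,p}_{\rm loc}(\Omega)\text{ with }\pm\psi>0,\ \pm(F[\psi]+\nu\psi)\le0\text{ in }\Omega\}
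\]
are both positive \cite{L,QS}. It fails when $\lambda_1^+<0<\lambda_1^-$. In that case, let $\phi>0$ be the eigenfunction for $\lambda_1^+$ with $\max\phi=1$, and consider
\begin{equation}\label{Pt}
F[u]=h+t\phi\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$\mathcal P_{t,h}$}
\end{equation}
Sirakov \cite{S1} found a threshold $t^*(h)$ with no solution below it and at least two above it. For the Laplacian with a convex nonlinearity crossing only the first eigenvalue, the exact count goes back to Ambrosetti and Prodi \cite{AP}. Sirakov, Tomei and Zaccur \cite{STZ} obtained it for semilinear equations in non-divergence form. An exact count for \eqref{hjb} was conjectured by Felmer, Quaas and Sirakov \cite{FQS}. Pasinato and Sirakov \cite{PS} established it for small $|\lambda_1^+|$, up to a possible segment of solutions at $t=t^*(h)$.

The proof in \cite{PS} works at fixed $t$. Solutions are ordered by means of the quantitative domain monotonicity of $\lambda_1^+$ from \cite{BNV,FQS}. A Leray--Schauder degree computation produces a second solution, and another one treats $t=t^*(h)$. Continuity, monotonicity and asymptotics of the two branches then need separate arguments.

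Here all values of $t$ are treated at once. We show that if $|\lambda_1^+|$ is small and $u,v$ solve $(\mathcal P_{t,h})$, $(\mathcal P_{t',h'})$, then
\begin{equation}\label{idea}
\sup_\Omega\frac{|u-v|}{\phi}+|t-t'|\le C_0\Big(\inf_\Omega\frac{|u-v|}{\phi}+\|h-h'\|_{L^p(\Omega)}\Big).
\end{equation}
This takes two applications of the global weak Harnack inequality. By \eqref{idea} and the contraction principle, the pairs $(u,t)$ solving \eqref{Pt} form a single curve, parametrized by the value $s$ of $u$ at one point. Along it $u$ increases strictly. Convexity forces $t$, as a function of $s$, to decrease strictly, possibly stay constant for a while, and then increase strictly. The count and the properties of both branches follow. We use no result proved in \cite{PS}, and only part of the elliptic theory quoted there.

Several of the ideas have a history. The curve is a \emph{fiber} in the sense of Berger and Podolak \cite{BP}; see also \cite{CT}. The closest precedent is \cite{STZ}, where fibers are built from a coercivity estimate and the count is obtained by excluding three preimages. That estimate is formulated through the adjoint eigenfunction of a linear operator, and \eqref{idea} is our nonlinear substitute for it. Korman \cite{K} also fixes one functional of $u$ and lets $t$ vary while deforming a semilinear equation. The proof of \eqref{idea} adapts the classical derivation of oscillation bounds from the weak Harnack inequality \cite[Section 8.9]{GT}, and its conclusion is related to the anti-maximum principle \cite{CP,A}. Lemma \ref{three} extends to unequal values of $t$ a sliding argument used in \cite{PS} for three solutions of one equation.

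For the operator \eqref{hjb} the outcome is the following form of \cite[Theorem 1.1]{PS}.

\begin{theorem}\label{model}
Let $F$ be given by \eqref{hjb} and measurable in $x$, with $A^\alpha$ equicontinuous on $\overline\Omega$, $0<\lambda I\le A^\alpha\le\Lambda I$ and $|b^\alpha|,|c^\alpha|\le\Lambda$. Suppose $\lambda_1^+<0<\lambda_1^-$.

\noindent I. Problem \eqref{Pt} is solvable exactly for $t\ge t^*(h)$, where
\[
-C_0\|h^+\|_{L^p(\Omega)}\le t^*(h)\le C_0\|h^-\|_{L^p(\Omega)},
\]
and the solutions of \eqref{dir} satisfy
\[
\|u\|_{W^{2,p}(\Omega)}\le C\Big(1+\frac1{|\lambda_1^+|}+\frac1{\lambda_1^-}\Big)\|g\|_{L^p(\Omega)}.
\]
Here $C_0=C_0(n,p,\lambda,\Lambda,\Omega)$. As usual for $W^{2,p}$ bounds, $C$ depends in addition on the modulus of continuity of the $A^\alpha$.

\noindent II. There is $\beta=\beta(n,\lambda,\Lambda,\Omega)>0$ such that, if $\lambda_1^+>-\beta$, the solution set of \eqref{Pt} is a point or an ordered segment for $t=t^*(h)$, and consists of two strictly ordered functions for $t>t^*(h)$.
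\end{theorem}

\section{Main results and Examples}

Let $\mathcal M^\pm$ be the Pucci operators with ellipticity constants $0<\lambda\le\Lambda$. For fixed $\gamma,\delta>0$ and $\xi=(M,q,u)\in\mathcal S^n\times\R^n\times\R$, set
\[
\LL_0^\pm(\xi)=\mathcal M^\pm(M)\pm\gamma|q|,\qquad \LL^\pm(\xi)=\LL_0^\pm(\xi)\pm\delta|u|.
\]
The operator $F(\xi,x)$ is measurable in $x$, and $F(0,x)=0$. The standing assumption (SC) of \cite{PS} consists of four conditions.
\begin{enumerate}
\item[(H1)] $\LL^-(\xi-\zeta)\le F(\xi,x)-F(\zeta,x)\le\LL^+(\xi-\zeta)$.
\item[(C)] $F$ is convex in $\xi$. Hence $F_\infty(\xi,x)=\lim_{t\to\infty}t^{-1}F(t\xi,x)$ exists.
\item[(H2)] $F_\infty(M,0,0,x)$ is continuous on $\mathcal S^n\times\overline\Omega$.
\item[(U)] $F\ge F_\infty-A_0$ for a constant $A_0\ge0$.
\end{enumerate}
Continuity in (H2) is taken up to the boundary, as required by the global $W^{2,p}$ theory used both here and in \cite{PS}. One more condition serves only for uniqueness at the threshold.
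\begin{enumerate}
\item[(sC)] For some $\eta>0$, $F(\cdot,x)$ is strictly convex on every segment whose endpoints have distinct $u$-entries, both in $(-\eta,0)$ or both in $(0,\eta)$.
\end{enumerate}

From now on $\lambda_1^\pm=\lambda_1^\pm(F_\infty,\Omega)$, and $\phi$ is the positive eigenfunction of $F_\infty$ with $\max\phi=1$. \emph{Throughout we assume {\rm(SC)} and $\lambda_1^+<0<\lambda_1^-$.} We write
\[
\mu=|\lambda_1^+|,\qquad \Gamma=1+\frac1{|\lambda_1^+|}+\frac1{\lambda_1^-},\qquad \|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}.
\]
Differential inequalities are meant in the $L^p$-viscosity sense \cite{CCKS}, which for $W^{2,p}$ functions means almost everywhere. The positive constants $c_0,C_0,C_1,C_2,\eps,\sigma$ depend only on $n,p,\lambda,\Lambda,\gamma,\delta,\Omega$; the first two may change from line to line. A constant $C$ without index may depend on other data.

\begin{theorem}\label{bound}
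Let $g\in L^p(\Omega)$. If $u\in C(\overline\Omega)$ vanishes on $\partial\Omega$ and $-g^-\le F[u]\le g^+$ in $\Omega$, then for each $\rho\in(0,1]$
\[
\|u\|_\infty\le\rho\|g^-\|_p+C_0\rho^{-\sigma}\,\Gamma\,(A_0+\|g^+\|_p).
\]
In particular, $\|u\|_\infty\le C_0\Gamma(A_0+\|g\|_p)$.
\end{theorem}

\begin{theorem}\label{threshold}
For each $h\in L^p(\Omega)$, the set of $t$ for which \eqref{Pt} is solvable is a half-line $[t^*(h),\infty)$. Moreover,
\[
-C_0(A_0+\|h^+\|_p)\le t^*(h)\le C_0\|h^-\|_p,\qquad |t^*(h)-t^*(h')|\le C_0\|h-h'\|_p.
\]
\end{theorem}

\begin{theorem}\label{main}
There is $\beta=\beta(n,\lambda,\Lambda,\gamma,\delta,\Omega)>0$ such that the following holds if $\lambda_1^+>-\beta$. Let $h\in L^p(\Omega)$ and $t^*=t^*(h)$. There are continuous maps $t\mapsto\underline u_t$ and $t\mapsto\overline u_t$ from $[t^*,\infty)$ to $C^1(\overline\Omega)$ such that:
\begin{enumerate}
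\item for $t<t^*$, \eqref{Pt} has no solution;
\item for $t>t^*$, its solutions are exactly $\underline u_t$ and $\overline u_t$, and $\underline u_t<\overline u_t$ in $\Omega$;
\item for $t=t^*$, its solutions form the segment with endpoints $\underline u_{t^*}\le\overline u_{t^*}$, which is a single point under {\rm(sC)};
\item for $t^*\le t<t'$,
\begin{equation}\label{mono}
\underline u_{t'}\le\underline u_t-c_0(t'-t)\phi,\qquad \overline u_{t'}\ge\overline u_t+c_0(t'-t)\phi\qquad\text{in }\Omega.
\end{equation}
As $t\to\infty$, $\underline u_t\to-\infty$ and $\overline u_t\to+\infty$ uniformly on compact subsets of $\Omega$, and $\underline u_t<0<\overline u_t$ in $\Omega$ for large $t$.
\end{enumerate}
\end{theorem}

Since $\Gamma\le(1+1/|\lambda_1^+|)(1+1/\lambda_1^-)$, these statements contain Theorems 2.1--2.3 and Remark 2.1 of \cite{PS}. There the upper branch is shown to increase on more than half of $\Omega$ in measure, and pointwise monotonicity is left open. Our $\beta$ is constructed differently from theirs. We do not compare the two values, and we claim \eqref{mono} only for ours.

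The growth of $\Gamma$ is optimal. If $F=F_\infty$, each principal eigenfunction $u$ solves \eqref{dir} with $g=|\lambda_1^\pm|\,|u|$, so neither inverse half-eigenvalue can be omitted.

The curve behind Theorem \ref{main} is explicit for the Fu\v cik operator $F[u]=\Delta u+bu^+-au^-$, with $a<\lambda_1(-\Delta)<b$ and $h=0$. The function $s\phi$ solves \eqref{Pt} for
\[
t=(b-\lambda_1)s^++(\lambda_1-a)s^-,
\]
and the two arms of this graph give the two branches. If the nonlinearity is replaced by a convex one that equals $\lambda_1u$ near $u=0$, the graph acquires a flat bottom. This gives the segment in item 3.

Section \ref{prelim} lists the elliptic theory we need, and Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

Let $d(x)=\mathrm{dist}(x,\partial\Omega)$ and $X=\{u\in W^{2,p}(\Omega):u=0\text{ on }\partial\Omega\}$. This space embeds compactly in $C^1(\overline\Omega)$, and each $u\in X$ satisfies $|u|\le Cd$.

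The operator $F_\infty$ is positively homogeneous and inherits (H1) and (C). By convexity (see the Appendix),
\begin{equation}\label{diff}
F[u]-F[v]\le F_\infty[u-v].
\end{equation}
We apply (H1) to a difference of two functions only when one of them lies in $X$. This is legitimate in the viscosity sense, since that function can be added to the test functions.

We quote four results. The first is the ABP inequality with its boundary Lipschitz form.

\begin{theorem}[{\cite{CCKS}, \cite[Theorems 2.1 and 2.3]{S2}}]\label{abp}
Let $f\in L^p(\Omega)$ and $u\in C(\overline\Omega)$, with $\LL_0^+[u]\ge-f$ in $\Omega$ and $u\le0$ on $\partial\Omega$. Then
\[
u\le C_0\|f^+\|_{L^n(\{u>0\})}\qquad\text{and}\qquad u\le C_0\|f^+\|_p\,d\qquad\text{in }\Omega.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{DKL}}]\label{solv}
For each $f\in L^p(\Omega)$, the equation $F[u]-\delta u=f$ has a unique solution $u=Rf\in X$, and
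\[
\|Rf\|_{W^{2,p}(\Omega)}\le C(A_0+\|f\|_p),
\]
where $C$ depends on $n,p,\lambda,\Lambda,\gamma,\delta,\Omega$ and the modulus of continuity in {\rm(H2)}. The equation $\LL_0^+[u]=f$ is also uniquely solvable in $X$.
\end{theorem}

By (H1), $w=Rf-Rf'$ satisfies $\LL_0^+[w]\ge f-f'-2\delta w^-$, so Theorem \ref{abp} gives
\[
Rf-Rf'\le C_0\|(f'-f)^+\|_p.
\]
Thus $R:L^p(\Omega)\to C(\overline\Omega)$ is Lipschitz and reverses order. The same comparison applies when one of the two functions is only a viscosity solution. Hence the viscosity solutions of \eqref{dir} are the solutions of $u=R(g-\delta u)$. They belong to $X$, and
\begin{equation}\label{w2p}
\|u\|_{W^{2,p}(\Omega)}\le C(A_0+\|g\|_p+\|u\|_\infty).
\end{equation}

\begin{theorem}[\cite{QS}]\label{eig}
There are $\varphi^\pm\in X$ with $\pm\varphi^\pm>0$ and $F_\infty[\varphi^\pm]=-\lambda_1^\pm\varphi^\pm$ in $\Omega$.
\end{theorem}

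We normalize $\varphi^+=\phi$. The last quoted result combines the global weak Harnack inequality and the quantitative strong maximum principle. For $z\ge0$ put
\[
\LL[z]=\LL_0^-[z]-2\delta z=\LL^-[z]-\delta z.
\]

\begin{theorem}[{\cite[Corollary 3.1 and Theorem 4.1]{S2}}]\label{whi}
There is $\eps\in(0,1]$ with the following property. If $z\in C(\overline\Omega)$ and $f,k\in L^p(\Omega)$ are nonnegative and $\LL[z]\le f-k$ in $\Omega$, then
\[
\|z\|_\eps+\|k\|_\eps\le C_0\Big(\inf_\Omega\frac zd+\|f\|_p\Big).
\]
\end{theorem}

The operator in \cite{S2} has no zero-order term; the Appendix gives the reduction to that case. Note that $\|\cdot\|_\eps$ satisfies the triangle inequality up to the factor $2^{1/\eps}$. The next standard fact takes us from $L^\eps$ back to $L^\infty$.

\begin{lemma}\label{lmp}
Let $f\in L^p(\Omega)$ and $u\in C(\overline\Omega)$, with $\LL^+[u]\ge-f$ in $\Omega$ and $u=0$ on $\partial\Omega$. Then $\sup u\le\rho\|f\|_p+C_0\rho^{-\sigma}\|u\|_\eps$ for every $\rho\in(0,1]$.
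\end{lemma}

\begin{proof}
For $\theta>0$ and $l=\theta^{-1/\eps}\|u\|_\eps$ we have $|\{u>l\}|\le\theta$. Theorem \ref{abp} for $u-l$ and H\"older's inequality give
\[
\sup u\le l+C_0\theta^{1/n-1/p}(\|f\|_p+\sup u).
\]
Choose $\theta$ so that $C_0\theta^{1/n-1/p}=\rho/2$.
\end{proof}

We now compare the eigenfunctions with $d$. From $\LL^-[-\varphi^-]\le-F_\infty[\varphi^-]\le0$ and Theorem \ref{whi} we get $\inf|\varphi^-|/d>0$. For $\phi$ we have $\LL^-[\phi]\le\mu\phi\le\LL^+[\phi]$. The second inequality reads $\LL_0^+[\phi]\ge(\mu-\delta)\phi$, so $\mu<\delta$ and $\phi\le C_0d$ by Theorem \ref{abp}. It also gives $\|\phi\|_\eps\ge c_0$, by Lemma \ref{lmp} with $f=0$. The first inequality now gives $\LL[\phi]\le0$, so $\phi\ge c_0d$ by Theorem \ref{whi}. In summary,
\begin{equation}\label{phi}
c_0d\le\phi\le C_0d,\qquad \|\phi\|_\eps\ge c_0.
\end{equation}
Theorem \ref{whi} therefore has the following special case. For functions $z,f\ge0$ and a number $\tau\ge0$,
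\begin{equation}\label{star}
\LL[z]\le f-\tau\phi\quad\Longrightarrow\quad\|z\|_\eps+\tau\le C_0\Big(\inf_\Omega\frac z\phi+\|f\|_p\Big).
\end{equation}

\section{Proofs of the main results}\label{proofs}

The bounds on $u$ and on $t^*$ come from touching a supersolution from below by an eigenfunction.

\begin{prop}\label{super}
Let $u\in C(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $F[u]\le f-\tau\phi$, where $0\le f\in L^p(\Omega)$ and $\tau\ge0$. Then
\[
\tau\le C_0(A_0+\|f\|_p),\qquad \|u\|_\eps+\|u^-\|_\infty\le C_0\Gamma(A_0+\|f\|_p).
\]
\end{prop}

\begin{proof}
Put $e_s=s\varphi^+$ for $s\ge0$ and $e_s=|s|\varphi^-$ for $s<0$. Since $\LL^+[-u]\ge-f$, Theorem \ref{abp} gives $u\ge-Cd$. Both $|\varphi^\pm|$ are comparable to $d$. Hence there is a largest $s\in\R$ with $e_s\le u$, and $z=u-e_s$ satisfies $\inf z/d=0$.

Because the half-eigenvalues have opposite signs, $F_\infty[e_s]=\nu|e_s|$ with $\nu=|\lambda_1^+|$ or $\nu=\lambda_1^-$. By (H1) and (U),
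\[
\LL[z]\le F_\infty[u]-F_\infty[e_s]\le(A_0+f)-(\tau\phi+\nu|e_s|).
\]
Theorem \ref{whi} and \eqref{phi} yield $\|z\|_\eps+\tau+\nu\|e_s\|_\eps\le C_0(A_0+\|f\|_p)$. This bounds $\tau$ and $\|u\|_\eps=\|z+e_s\|_\eps$ as stated. Lemma \ref{lmp} for $-u$, with $\rho=1$, then bounds $u^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Proposition \ref{super} with $f=g^+$ and $\tau=0$ bounds $u^-$ and $\|u\|_\eps$. Since $\LL^+[u]\ge-g^-$, Lemma \ref{lmp} bounds $u^+$.
\end{proof}

The next proof uses the usual monotone iteration, and a correction of supersolutions as in \cite{S1,PS}.

\begin{proof}[Proof of Theorem \ref{threshold}]
First, \eqref{dir} is solvable whenever some $u_0\in X$ satisfies $F[u_0]\le g$. Indeed, set $u_{j+1}=R(g-\delta u_j)$. If $F[u_j]\le g$, then
\[
u_{j+1}\le R(F[u_j]-\delta u_j)=u_j,\qquad F[u_{j+1}]=g-\delta(u_j-u_{j+1})\le g.
\]
So the sequence decreases, and it is bounded below by Proposition \ref{super}. Its limit in $L^p(\Omega)$ satisfies $u=R(g-\delta u)$.

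Next, let $u$ solve \eqref{Pt}, let $h'\in L^p(\Omega)$, and let $y\in X$ solve $\LL_0^+[y]=-(h-h')^+$. By Theorem \ref{abp} and \eqref{phi}, $0\le y\le C_0\|(h-h')^+\|_p\,\phi$. By (H1), $F[u+y]\le h'+t\phi+\delta y$. Therefore
\begin{equation}\label{shift}
(\mathcal P_{t',h'})\text{ is solvable for all }t'\ge t+C_0\|(h-h')^+\|_p.
\end{equation}
Define $t^*(h)$ as the infimum of the $t$ for which \eqref{Pt} is solvable. Applying \eqref{shift} to the zero solution of $(\mathcal P_{0,0})$ gives the upper bound on $t^*$. Proposition \ref{super} with $f=h^+$ and $\tau=-t$, for $t<0$, gives the lower bound. Now \eqref{shift} yields the Lipschitz estimate and, with $h'=h$, solvability for all $t>t^*(h)$.

Finally, solutions for $t_j\searrow t^*(h)$ are bounded in $X$, by Theorem \ref{bound} and \eqref{w2p}. A subsequence converges uniformly, and its limit satisfies $u=R(h+t^*(h)\phi-\delta u)$.
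\end{proof}

We turn to Theorem \ref{main}. The key step is \eqref{idea}, which we prove with an extra parameter $\kappa$ for use in the method of continuity.

\begin{prop}\label{key}
There is $\beta>0$ such that the following holds if $\mu<\beta$. Let $u,v\in X$ and $w=u-v$ satisfy
\[
F[u]-F[v]-\kappa w=f+\tau\phi,
\]
with $\kappa\in[0,\delta]$, $f\in L^p(\Omega)$ and $\tau\in\R$. Then
\[
\sup_\Omega\frac{|w|}\phi+|\tau|\le C_0\Big(\inf_\Omega\frac{|w|}\phi+\|f\|_p\Big).
\]
\end{prop}

\begin{proof}
Exchanging $u$ and $v$ if necessary, assume $\tau\ge0$. Set
\[
a=\sup\frac{w^+}\phi,\quad b=\sup\frac{w^-}\phi,\quad m=\inf\frac{|w|}\phi,\qquad z_1=a\phi-w,\quad z_2=b\phi+w.
\]
Then $z_1,z_2\ge0$. Also $\inf z_1/\phi\le m$, because this infimum is $0$ if $a>0$, while $z_1=|w|$ if $a=0$. Likewise $\inf z_2/\phi\le m$.

By (H1) and \eqref{diff},
\begin{align*}
\LL^-[z_1]&\le F_\infty[a\phi]-F_\infty[w]\le\mu a\phi-\kappa w-f-\tau\phi,\\
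\LL^-[z_2]&\le F_\infty[b\phi]-F_\infty[-w]\le\mu b\phi+\kappa w+f+\tau\phi.
\end{align*}
Since $-\kappa w\le\delta z_1$, $\kappa w\le\delta z_2$ and $\phi\le1$, this gives
\begin{equation}\label{two}
\LL[z_1]\le\mu a+|f|-\tau\phi,\qquad \LL[z_2]\le\mu b+|f|+\tau.
\end{equation}
Let $E=m+\|f\|_p+\mu(a+b)$. Applying \eqref{star} to these two inequalities, we find
\[
\|z_1\|_\eps+\tau\le C_0E,\qquad \|z_2\|_\eps\le C_0(E+\tau).
\]
But $z_1+z_2=(a+b)\phi$ and $\|\phi\|_\eps\ge c_0$. Hence
\begin{equation}\label{absorb}
a+b+\tau\le C_1\mu(a+b)+C_0(m+\|f\|_p).
\end{equation}
With $\beta=1/(2C_1)$, the first term on the right is absorbed by the left side.
\end{proof}

\begin{remark}
The number $\beta$ can be chosen independent of $p$. Let $y\in X$ solve $\LL_0^+[y]=-|f|$, so that $0\le y\le C_0\|f\|_p\phi$. The functions $z_i+y$ satisfy \eqref{two} without the term $|f|$. Their sum is at least $(a+b)\phi$, and $\inf(z_i+y)/\phi\le m+C_0\|f\|_p$. They are strong supersolutions with bounded right-hand sides, so \eqref{star} applies to them with exponent $2n$ in place of $p$. This gives \eqref{absorb} with $C_1=C_1(n,\lambda,\Lambda,\gamma,\delta,\Omega)$.
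\end{remark}

From here on assume $\mu<\beta$, and fix $x_0\in\Omega$ with $\phi(x_0)=1$.

\begin{lemma}\label{curve}
Let $h\in L^p(\Omega)$. For each $s\in\R$ there is exactly one pair $(U_s,T(s))\in X\times\R$ with
\[
F[U_s]=h+T(s)\phi,\qquad U_s(x_0)=s.
\]
For $r<s$,
\begin{equation}\label{lip}
c_0(s-r)\phi\le U_s-U_r\le C_0(s-r)\phi,\qquad |T(s)-T(r)|\le C_0(s-r).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$. For $\kappa\in[0,\delta]$ define
\[
\Phi_\kappa:\{u\in X:u(x_0)=s\}\times\R\to L^p(\Omega),\qquad\Phi_\kappa(u,t)=F[u]-\kappa u-t\phi.
\]
We must show that $\Phi_0$ is bijective. The difference of two admissible functions vanishes at $x_0$, so Proposition \ref{key} gives
\begin{equation}\label{inv}
\|u-v\|_p+|t-t'|\le C_2\|\Phi_\kappa(u,t)-\Phi_\kappa(v,t')\|_p.
\end{equation}
In particular, every $\Phi_\kappa$ is injective.

The map $\Phi_\delta$ is onto. Indeed, given $g\in L^p(\Omega)$, the function $\chi(t)=R(g+t\phi)(x_0)$ is continuous and monotone. Proposition \ref{key} with $\kappa=\delta$ and $f=0$ gives $|t-t'|\le C_0|\chi(t)-\chi(t')|$. So $\chi$ takes the value $s$.

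Suppose $\Phi_\kappa$ is onto, and let $u(f)$ be the first component of $\Phi_\kappa^{-1}(f)$. If $C_2|\kappa'-\kappa|\le1/2$, then by \eqref{inv} the map $f\mapsto g+(\kappa'-\kappa)u(f)$ is a contraction of $L^p(\Omega)$, for any $g$. Its fixed point $f$ satisfies $\Phi_{\kappa'}(\Phi_\kappa^{-1}(f))=g$. Thus $\Phi_{\kappa'}$ is onto, and finitely many steps lead from $\kappa=\delta$ to $\kappa=0$.

For $r<s$ and $w=U_s-U_r$, evaluation at $x_0$ gives $\inf|w|/\phi\le s-r\le\sup|w|/\phi$. Proposition \ref{key} with $\kappa=0$ and $f=0$ then gives \eqref{lip} with $|w|$ in place of $w$. In particular $w$ has no zero in $\Omega$. Since $w(x_0)>0$, it is positive.
\end{proof}

Convexity determines the shape of $T$.

\begin{lemma}\label{three}
If $r<s<q$ and $T(s)\ge\max\{T(r),T(q)\}$, then $T(r)=T(s)=T(q)$ and
\[
U_s=\frac{q-s}{q-r}\,U_r+\frac{s-r}{q-r}\,U_q.
\]
\end{lemma}

\begin{proof}
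Set
\[
\theta=\sup_\Omega\frac{U_s-U_r}{U_q-U_r},\qquad z=(1-\theta)U_r+\theta U_q-U_s.
\]
By \eqref{lip} we have $0<\theta<1$, $z\ge0$ and $\inf z/\phi=0$. By (H1) and (C),
\[
\LL[z]\le F[(1-\theta)U_r+\theta U_q]-F[U_s]\le-\tau\phi,
\]
where $\tau=T(s)-(1-\theta)T(r)-\theta T(q)\ge0$. Now \eqref{star} gives $z=0$ and $\tau=0$. The equality $\tau=0$ forces the three values of $T$ to agree, and $z(x_0)=0$ gives $\theta=(s-r)/(q-r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{curve}, the solutions of \eqref{Pt} are exactly the $U_s$ with $T(s)=t$, and $T$ is continuous. Theorem \ref{threshold} gives item 1 and $\min T=t^*$. Theorem \ref{bound} gives $|s|\le\|U_s\|_\infty\le C(1+|T(s)|)$, so $T(s)\to+\infty$ as $|s|\to\infty$.

Let $s_-\le s_+$ be the smallest and the largest minimum point of $T$. By Lemma \ref{three} with $r=s_-$ and $q=s_+$, we have $T=t^*$ on $[s_-,s_+]$, and the corresponding $U_s$ fill the segment from $U_{s_-}$ to $U_{s_+}$.

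The function $T$ is strictly increasing on $[s_+,\infty)$. Otherwise there are $s_+\le s<q$ with $T(s)\ge T(q)>t^*$. Then $s>s_+$, and Lemma \ref{three} with $r=s_+$ gives $T(q)=t^*$, a contradiction. In the same way $T$ is strictly decreasing on $(-\infty,s_-]$. So $T$ maps each of these half-lines homeomorphically onto $[t^*,\infty)$. Denote the inverse maps by $s_+(t)$ and $s_-(t)$, and set
\[
\underline u_t=U_{s_-(t)},\qquad\overline u_t=U_{s_+(t)}.
\]
Together with \eqref{lip}, this proves item 2, the description of the solution set in item 3, and \eqref{mono}. The rest of item 4 follows from \eqref{mono} with $t=t^*$, because $|U_{s_\pm}|\le C\phi$. The map $s\mapsto U_s$ is continuous into $C(\overline\Omega)$ by \eqref{lip} and locally bounded in $X$ by \eqref{w2p}. Hence it is continuous into $C^1(\overline\Omega)$, and so are both branches.

Finally, assume (sC) and suppose $s_-<s_+$. Choose $x\in\Omega$ near the boundary such that $|U_{s_\pm}(x)|<\eta$ and the equation holds at $x$ for $U_{s_-}$, $U_{s_+}$ and their average. Put $\xi_\pm=(D^2U_{s_\pm},DU_{s_\pm},U_{s_\pm})(x)$. The convex function $F(\cdot,x)$ takes the same value at $\xi_-$, $\xi_+$ and their midpoint, so it is constant on $[\xi_-,\xi_+]$. Along this segment the $u$-entry increases strictly within $(-\eta,\eta)$. On some subsegment it therefore stays in $(-\eta,0)$ or in $(0,\eta)$, which contradicts (sC).
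\end{proof}

Theorem \ref{model} is the case $F=F_\infty$, $A_0=0$, $\gamma=\delta=\Lambda$ of Theorems \ref{bound}--\ref{main}, combined with \eqref{w2p}.

\section{Appendix}

Two routine verifications were postponed.

\medskip\noindent\emph{Inequality \eqref{diff}.}
By convexity, $t^{-1}(F(\zeta+t\xi,x)-F(\zeta,x))$ is nondecreasing in $t>0$. By (H1), it tends to $F_\infty(\xi,x)$ as $t\to\infty$. Taking $t=1$ gives $F(\zeta+\xi,x)-F(\zeta,x)\le F_\infty(\xi,x)$.

\medskip\noindent\emph{The form of Theorem \ref{whi}.}
The cited results of \cite{S2} state that if $z\ge0$ and $\LL_0^-[z]\le g$ in $\Omega$, with $g\in L^p(\Omega)$, then
\[
\|z/d\|_\eps+\|g^-\|_\eps\le C_0\Big(\inf_\Omega\frac zd+\|g^+\|_p\Big).
\]
For $g=f-k$ we have $g^+\le f$ and $k\le g^-+f$. This gives Theorem \ref{whi} with $\LL_0^-$ in place of $\LL$. If instead $\LL[z]\le f-k$, choose $N>0$ with $\lambda N^2-\gamma N=2\delta$ and write $z=e^{Nx_1}\tilde z$. The product rule and the superadditivity of $\mathcal M^-$, applied to test functions, give
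\[
\mathcal M^-(D^2\tilde z)-(\gamma+2N\Lambda)|D\tilde z|\le e^{-Nx_1}(f-k).
\]
This is the previous case with a larger $\gamma$, and the factors $e^{\pm Nx_1}$ are bounded in $\Omega$.

\end{document}
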